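\documentclass{amsart}

\usepackage{amssymb, tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\bs}{\backslash}

\begin{document}

\title{A short construction of lattices for Fuchsian buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of a theorem of Thomas: certain Fuchsian buildings admit a nonuniform lattice whose covolume is a limit of distinct covolumes of uniform lattices. The lattices are obtained by lifting symmetries of a labelled tree to the Cayley graph of a Coxeter group. The proof needs just one automorphism of the vertex link, and no complexes of groups.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite Chevalley group of rank $2$ and write $\Delta$ for its spherical building, a generalised $m$--gon with $m\in\{3,4,6,8\}$. By a \emph{$(k,\Delta)$--building} we mean a simply connected complex $X$ of regular hyperbolic $k$--gons, with angles $\pi/m$, all of whose vertex links are $\Delta$. Its cellular isometries form a locally compact group $G=\Aut(X)$, with Haar measure $\mu$. A \emph{lattice} is a discrete subgroup $\Gamma\le G$ of finite \emph{covolume} $\mu(\Gamma\bs G)$, and it is called \emph{uniform} when $\Gamma\bs G$ is compact.

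Early examples of such lattices came from Kac--Moody groups (Carbone--Garland~\cite{CG}, R\'emy~\cite{Re}), Coxeter groups (Haglund~\cite{H}) and polygons of groups (Bourdon~\cite{B}, Gaboriau--Paulin~\cite{GP}). Thomas~\cite{T1} then proved the following, whose terms are explained in Section~\ref{s:prelim}.

\begin{theorem}[Thomas]\label{t:main}
Let $k\ge4$ be a multiple of $4$, and let $X$ be the locally reflexive $(k,\Delta)$--building with trivial holonomy. Then $G=\Aut(X)$ contains uniform lattices $\Gamma_1,\Gamma_2,\dots$ and a nonuniform lattice $\Gamma_\infty$ such that $\mu(\Gamma_N\bs G)$ increases strictly to $\mu(\Gamma_\infty\bs G)$. In particular, the covolumes of lattices in $G$ form a nondiscrete set.
\end{theorem}

The proof in~\cite{T1} assembles complexes of groups from the Levi decomposition of a parabolic subgroup, develops them, and identifies the universal cover through its holonomy. Thomas's second proof~\cite{T2}, which applies to many Davis complexes, is the closest to ours. It starts from two automorphisms of the link, each fixing the star of a vertex, and uses coverings of complexes of groups together with a theory of group actions on them. Sercombe~\cite{Se} used complexes of groups to obtain nondiscreteness for some Davis complexes with free generators.

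Here we write the lattices down as groups of permutations of a Coxeter group $W$. From a single automorphism of $\Delta$ we build a labelled tree on which $W$ acts, and we lift symmetries of this tree to $W$. The lifting requires only an inspection of the Coxeter relators, so no complex has to be developed or recognised. Two ideas are borrowed. A ray of growing stabilisers is the standard source of finite covolume for trees~\cite{BL}, and is also the pattern in~\cite{T1,T2}. The use of a star-fixing automorphism to relabel part of the Cayley graph goes back to Haglund~\cite{H} and Haglund--Paulin~\cite{HP}; our lifts are a variant of White's version of it~\cite[Definition~21]{Wh}. A closing remark extends the theorem to every even $k\ge4$.

\section{Preliminaries}\label{s:prelim}

A \emph{reflection} at an edge $e$ of a $(k,\Delta)$--building is an involutive automorphism of the union of the closed $2$--cells meeting $e$, which swaps the ends of $e$ and preserves each $2$--cell containing $e$. The building is \emph{locally reflexive} if every edge has a reflection. It has \emph{trivial holonomy} if, for every $2$--cell, reflections at its $k$ successive edges can be chosen whose composite is the identity on the link of the starting vertex. For even $k\ge4$ there is exactly one such building, by Haglund~\cite{H} (as stated in~\cite[Theorem~2.3]{T1}). This result defines the $X$ of Theorem~\ref{t:main}, and we use it only to choose the following standard model.

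Let $S$ be the vertex set of $\Delta$, and let
\[
W=\bigl\langle\, S \bigm| r^2 \ \ (r\in S),\quad (rr')^{k/2}\ \ (r,r'\text{ adjacent in }\Delta)\,\bigr\rangle .
\]
The Davis complex of this Coxeter group has vertex set $W$, an edge labelled $r$ from $w$ to $wr$ for each $r\in S$, and a $k$--gon spanning each coset $w\langle r,r'\rangle$ with $r,r'$ adjacent. It is simply connected with vertex links $\Delta$ \cite[Chapter~7]{D}, so with the hyperbolic metric on its $k$--gons it is a $(k,\Delta)$--building. Left multiplication by $wrw^{-1}$ is a reflection at the edge $\{w,wr\}$. The product of these reflections around a $2$--cell is an element of $W$ fixing a vertex, and so is trivial. Thus the Davis complex is $X$.

Covolumes are given by Serre's formula~\cite{S}, whose proof we recall. The stabiliser $K\le G$ of the vertex $1$ is compact and open; normalise $\mu(K)=1$. A subgroup $\Gamma\le G$ with finite vertex stabilisers is discrete. Since $G=WK$, the space $\Gamma\bs G$ is the disjoint union of the compact open sets $\Gamma\bs\Gamma wK$, one for each $\Gamma$--orbit of vertices, and these have measure $1/|\Gamma\cap wKw^{-1}|$. Hence
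\begin{equation}\label{e:serre}
\mu(\Gamma\bs G)=\sum_{w\in\Gamma\bs W}\frac1{|\Stab_\Gamma(w)|},
\end{equation}
and $\Gamma\bs G$ is compact exactly when the sum has finitely many terms.

\section{Construction of lattices}

All that we need from the Chevalley group is the following.

\begin{lemma}\label{l:link}
There are vertices $s,t\in S$ and a group $C\le\Aut(\Delta)$ of prime order $p$ such that $C$ fixes $s$ and all its neighbours, the orbit $Ct$ has $p$ elements, and no two vertices of $\{s\}\cup Ct$ are adjacent.
\end{lemma}

\begin{proof}
The polygon $\Delta$ is thick and Moufang \cite[Chapter~6]{Ro}. That is, given a path $v_0,\dots,v_m$ without backtracking, $v_0$ has at least two neighbours besides $v_1$, and these are permuted transitively by the automorphisms that fix all neighbours of $v_1,\dots,v_{m-1}$. So some nontrivial automorphism fixes $s=v_1$ and its neighbours. Let $C$ be generated by a power of it of prime order, and let $t$ be any vertex moved by $C$. The $p$ vertices of $Ct$ lie at a common distance, at least $2$, from $s$. As $\Delta$ is bipartite, no two of them are adjacent.
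\end{proof}

Fix $N\in\{1,2,\dots,\infty\}$, and let $n$ range over the integers with $1\le n\le N$. Let $H=\bigoplus_n C$ be the group of finitely supported sequences $x=(x_n)$ in $C$. Let $H_n$ be the product of the first $n$ factors, and put $H_0=1$.

We define a labelled tree $Y$. Its $n$th \emph{layer} of vertices is the disjoint union of a copy $A_n$ of $H/H_{n-1}$ and a copy $B_n$ of $H/H_n$. Writing $a_n(x)\in A_n$ and $b_n(x)\in B_n$ for the cosets of $x\in H$, we join
\begin{align*}
&a_n(x)\text{ to }b_n(x) &&\text{by an edge labelled }x_n(t),\\
&b_n(x)\text{ to }a_{n+1}(x) &&\text{by an edge labelled }s\quad(\text{if }n<N).
\end{align*}
The first label is well defined because the coset $xH_{n-1}$ determines $x_n$. The edges at any one vertex have distinct labels, and $Y$ is connected because $H=\bigcup_n H_n$. See Figure~\ref{f:tree}.

\begin{figure}[ht]
\begin{tikzpicture}[xscale=1.1,yscale=0.75,font=\small]
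\draw (-3,0) -- node[left=4pt]{$t$} (-2,1) -- node[right=4pt]{$t'$} (-1,0);
\draw (1,0) -- node[left=4pt]{$t$} (2,1) -- node[right=4pt]{$t'$} (3,0);
\draw (-2,1) -- node[left]{$s$} (-2,2) -- node[above]{$t$} (0,3)
      -- node[above]{$t'$} (2,2) -- node[right]{$s$} (2,1);
\foreach \x/\y in {-3/0,-1/0,1/0,3/0,-2/1,2/1,-2/2,2/2,0/3}
  {\node[circle,fill,inner sep=1.3pt] at (\x,\y) {};}
\node at (-4.2,0) {$A_1$};
\node at (-4.2,1) {$B_1$};
\node at (-4.2,2) {$A_2$};
\node at (-4.2,3) {$B_2$};
\end{tikzpicture}
\caption{The tree $Y$ when $N=2$ and $Ct=\{t,t'\}$.}\label{f:tree}
\end{figure}

For a vertex $y\in Y$ and $r\in S$, let $yr$ be the other end of the edge labelled $r$ at $y$ if there is such an edge, and let $yr=y$ otherwise. Then $r^2$ acts trivially. If $r,r'$ are adjacent in $\Delta$, then by Lemma~\ref{l:link} one of them labels no edge of $Y$. So $(rr')^{k/2}$ acts trivially too, since $k/2$ is even. We therefore have a transitive right action of $W$ on the vertices of $Y$, and a surjection
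\[
\pi\colon W\to Y,\qquad \pi(w)=a_1(1)\,w .
\]

The group $H$ acts faithfully on $Y$ by left translation of cosets. For $h\in H$ and $y$ in the $n$th layer, put $h_y=h_n\in C$. Then
\begin{equation}\label{e:rules}
h(yr)=(hy)\,h_y(r),\qquad h_{yr}=h_y\ \text{ if }r\ne s,\qquad (h'h)_y=h'_{hy}\,h_y .
\end{equation}
Indeed, $h$ keeps the label $s$, and in the $n$th layer it changes the label $x_n(t)$ to $h_nx_n(t)$. So it carries the edges at $y$ onto those at $hy$, changing labels by $h_y$, which gives the first identity. The second holds because only edges labelled $s$ leave a layer, and the third because $H$ preserves each layer.

Call a map $g\colon W\to W$ a \emph{lift} of $h\in H$ if, for all $w\in W$ and $r\in S$,
\[
\text{(a)}\quad \pi(g(w))=h\,\pi(w),\qquad\qquad
\text{(b)}\quad g(wr)=g(w)\,h_{\pi(w)}(r).
\]
Let $\Gamma_N$ be the set of all lifts of elements of $H$.

\begin{lemma}\label{l:lift}
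If $u,v\in W$ and $h\,\pi(u)=\pi(v)$, then $h$ has exactly one lift $g$ with $g(u)=v$. Moreover, $\Gamma_N$ is a subgroup of $G$.
\end{lemma}

\begin{proof}
For an edge path $\gamma$ in $X$, let $\gamma^h$ be the word obtained by writing the letter $h_{\pi(w)}(r)$ for each step from $w$ to $wr$. Condition (b) forces
\[
g(w)=v\,\gamma^h\qquad\text{for every path $\gamma$ from $u$ to $w$},
\]
which proves uniqueness. Two such paths differ by insertions and deletions of loops that spell defining relators. So the formula does define a map satisfying (b), provided that $\gamma^h$ is a defining relator whenever $\gamma$ spells one. There are two cases.
\begin{itemize}
\item The relator contains $s$. Then its letters are $s$ and possibly a neighbour of $s$. These are fixed by $C$, so $\gamma^h$ is the same relator.
\item The relator does not contain $s$. Then $h_{\pi(w)}$ is constant along $\gamma$ by~\eqref{e:rules}, and an automorphism of $\Delta$ takes defining relators to defining relators.
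\end{itemize}
Condition (a) holds at $u$, and it passes from $w$ to $wr$, since by~\eqref{e:rules}
\[
\pi(g(wr))=\pi(g(w))\,h_{\pi(w)}(r)=(h\,\pi(w))\,h_{\pi(w)}(r)=h\,\pi(wr).
\]

By the last identity in~\eqref{e:rules}, a lift of $h'$ composed with a lift of $h$ is a lift of $h'h$. The identity map is a lift of $1$, so by uniqueness the lift of $h^{-1}$ sending $v$ to $u$ is inverse to $g$. Finally, lifts take edges to edges by (b), and boundaries of $2$--cells to boundaries of $2$--cells by the two cases above. Hence they are automorphisms of $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Since $\pi$ is onto and $H$ is faithful on $Y$, each $g\in\Gamma_N$ is a lift of only one $h$. Lemma~\ref{l:lift} and (a) therefore show that $\pi$ induces a bijection from the $\Gamma_N$--orbits on $W$ to the $H$--orbits on $Y$, and that $\Stab_{\Gamma_N}(w)\cong\Stab_H(\pi(w))$. The $H$--orbits are the sets $A_n$ and $B_n$, with stabilisers of order $p^{n-1}$ and $p^n$. So $\Gamma_N$ is discrete, and~\eqref{e:serre} gives
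\begin{equation}\label{e:covol}
\mu(\Gamma_N\bs G)=\sum_{n=1}^N\Bigl(\frac1{p^{n-1}}+\frac1{p^{n}}\Bigr)
=\frac{p+1}{p-1}\,\bigl(1-p^{-N}\bigr),
\end{equation}
where $p^{-\infty}=0$. Thus $\Gamma_N$ is a lattice, uniform exactly when $N$ is finite, and the covolumes of $\Gamma_1,\Gamma_2,\dots$ increase strictly to that of $\Gamma_\infty$.
\end{proof}

\begin{remark}
Theorem~\ref{t:main} holds for every even $k=2d\ge4$. The proof of Lemma~\ref{l:lift} and the count of orbits apply to any transitive right $W$--set with a faithful $H$--action satisfying~\eqref{e:rules}, and we obtain one by replacing the edges of $Y$ with $d$--cycles.

For each edge $e$ of $Y$, with lower end $y$ and upper end $y'$ (as in Figure~\ref{f:tree}), add new points $e_1,\dots,e_{d-2}$ to the layer of $y$. Call the enlarged vertex set $Z$, and put $he_i=(he)_i$. Let $\rho_r$ be the product of the disjoint cycles $(y\ y'\ e_1\ \cdots\ e_{d-2})$ over all edges $e$ labelled $r$. On $Z\times\{\pm1\}$ define
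\[
(z,\varepsilon)\,r=(\rho_r^{\varepsilon}(z),-\varepsilon),\qquad
h(z,\varepsilon)=(hz,\varepsilon),\qquad h_{(z,\varepsilon)}=h_z .
\]
Then $r^2$ acts trivially. So does $(rr')^d$ for adjacent $r,r'$, because one of $\rho_r,\rho_{r'}$ is trivial and the other has order dividing $d$. This $W$--action is transitive, since $Y$ is connected and a neighbour of $s$ changes only the sign. The identities~\eqref{e:rules} hold as before, with cycles in place of edges.

Each $e_i$ has the same stabiliser as the lower end of $e$, and every vertex of $Y$ outside $B_N$ (every vertex, if $N=\infty$) is the lower end of exactly one edge. So if $c_N$ denotes the number in~\eqref{e:covol}, the lifts form a lattice of covolume $(k-2)c_N-(k-4)p^{-N}$, uniform exactly when $N$ is finite. These covolumes again increase strictly to their value at $N=\infty$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BL} H. Bass and A. Lubotzky, \emph{Tree lattices}, Progr. Math. 176, Birkh\"auser, 2001.

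\bibitem{B} M. Bourdon, \emph{Sur les immeubles fuchsiens et leur type de quasi-isom\'etrie}, Ergodic Theory Dynam. Systems 20 (2000), 343--364.

\bibitem{CG} L. Carbone and H. Garland, \emph{Existence of lattices in Kac--Moody groups over finite fields}, Commun. Contemp. Math. 5 (2003), 813--867.

\bibitem{D} M. W. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem{GP} D. Gaboriau and F. Paulin, \emph{Sur les immeubles hyperboliques}, Geom. Dedicata 88 (2001), 153--197.

\bibitem{H} F. Haglund, \emph{R\'eseaux de Coxeter--Davis et commensurateurs}, Ann. Inst. Fourier 48 (1998), 649--666.

\bibitem{HP} F. Haglund and F. Paulin, \emph{Simplicit\'e de groupes d'automorphismes d'espaces \`a courbure n\'egative}, Geom. Topol. Monogr. 1 (1998), 181--248.

\bibitem{Re} B. R\'emy, \emph{Construction de r\'eseaux en th\'eorie de Kac--Moody}, C. R. Acad. Sci. Paris S\'er. I Math. 329 (1999), 475--478.

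\bibitem{Ro} M. Ronan, \emph{Lectures on buildings}, Academic Press, 1989.

\bibitem{Se} D. Sercombe, \emph{A family of uniform lattices acting on a Davis complex with a non-discrete set of covolumes}, arXiv:1511.09286.

\bibitem{S} J.-P. Serre, \emph{Cohomologie des groupes discrets}, in Prospects in Mathematics, Ann. of Math. Stud. 70, Princeton University Press, 1971, 77--169.

\bibitem{T1} A. Thomas, \emph{On the set of covolumes of lattices for Fuchsian buildings}, C. R. Math. Acad. Sci. Paris 344 (2007), 215--218; arXiv:math/0607430.

\bibitem{T2} A. Thomas, \emph{Existence, covolumes and infinite generation of lattices for Davis complexes}, Groups Geom. Dyn. 6 (2012), 765--801.

\bibitem{Wh} G. White, \emph{Automorphisms of geometric structures associated to Coxeter groups}, arXiv:1202.6441.

\end{thebibliography}

\end{document}
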